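\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathscr S}
\newcommand{\D}{\mathcal D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\can}{{\rm can}}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\title[A short derivation of the theory of viscoelastic ribbons]{A short derivation of the
von K\'arm\'an theory for viscoelastic ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74D10, 35A15, 35Q74, 49J45}
\keywords{Viscoelastic ribbons, dimension reduction, curves of maximal slope, minimizing
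movements, error estimates.}

\begin{document}

\begin{abstract}
Friedrich and Machill showed that viscoelastic von K\'arm\'an plates of vanishing width converge
to a one-dimensional ribbon model, and that this limit commutes with time discretization. We give
a short, self-contained proof of their results. Since the strain is quadratic in the
displacements, each gradient flow is an ordinary differential equation in a Hilbert space, and
one Gronwall argument controls the discretization error for all small widths. The dimension
reduction then follows from static $\Gamma$-convergence and the triangle inequality. The proof
covers both compatibility conditions of the original work and includes external forces. It also
gives uniqueness and a rate of convergence for the one-dimensional scheme.
\end{abstract}

\maketitle

\section{Introduction}

A ribbon is a plate whose width $\eps$ is small compared with its length. In elastostatics, the
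von K\'arm\'an plate energy was obtained from nonlinear elasticity by {\sc Friesecke, James, and
M\"uller} \cite{FJM}, and its $\Gamma$-limit as $\eps\to0$ was computed by {\sc Freddi, Hornung,
Mora, and Paroni} \cite{FHMP}. For Kelvin--Voigt materials without inertia, the evolution can be
written as a metric gradient flow \cite{AGS,MOS}. In this framework, {\sc Friedrich and
Kru\v{z}\'ik} \cite{FK} derived a viscoelastic plate model, see also \cite{FKV}, and {\sc
Friedrich and Machill} \cite{FM} passed from plates to ribbons.

The unknowns of the ribbon model are two in-plane displacements $\xi_1,\xi_2$, a deflection $w$,
and a twist $\theta$. Given forces $f$ and $g=(g_1,g_2)$, they solve
\begin{equation}\label{eq:system}
-\Sigma'=g_1,\qquad \tfrac1{12}\mu_0''=g_2,\qquad -(\Sigma w')'+\tfrac1{24}\mu_1''=f,\qquad
\mu_2'=0,
\end{equation}
where the axial stress and the moments are
\begin{equation}\label{eq:stresses}
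\begin{gathered}
\Sigma=C_W^0\big(\xi_1'+\tfrac12|w'|^2\big)+C_R^0\big(\partial_t\xi_1'+w'\partial_tw'\big),\qquad
\mu_0=C_W^0\xi_2''+C_R^0\partial_t\xi_2'',\\
\mu_i=\partial_iQ_W^1(w'',\theta')+\partial_iQ_R^1(\partial_tw'',\partial_t\theta'),\qquad i=1,2.
\end{gathered}
\end{equation}
The elastic and viscous coefficients are defined in Subsection~\ref{sec:forms}. The main results
of \cite{FM}, Theorems~2.2 and~2.3 there, state that \eqref{eq:system} has solutions, that these
are the strong limits of the plate evolutions, and that the limit $\eps\to0$ commutes with the
limit of vanishing time step $\tau$.

The proof in \cite{FM} uses the scheme of {\sc Sandier and Serfaty} \cite{SS,S}, whose decisive
hypothesis is lower semicontinuity of the local slopes. To verify it, one proves generalized
convexity estimates, deduces global formulas for the slopes, and constructs mutual recovery
sequences. Lower bounds for slopes are also central to the later results on thin-walled beams
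\cite{FM2} and on rods in the bending regime \cite{NR}.

The purpose of this note is to prove both theorems without these constructions and without any
existence or convergence theorem for metric gradient flows. The argument has three steps.
\begin{itemize}
\item[(1)] For each $\eps\ge0$, curves of maximal slope are the solutions of an ordinary
differential equation with a locally Lipschitz right-hand side. Here $\eps=0$ stands for the
ribbon.
\item[(2)] We test the continuous and the time-discrete equation with the difference of their
solutions. As the strain is quadratic, this gives an exact identity. By Gronwall's lemma, the
strains differ by at most $C\sqrt\tau+o(1)$ as $\eps\to0$, with $C$ independent of $\eps$.
\item[(3)] For fixed $\tau$, time-discrete solutions converge as $\eps\to0$ by static
$\Gamma$-convergence. By (2), so do the time-continuous ones.
\end{itemize}
Step (2) is the main point. It tolerates a viscosity which degenerates at an arbitrary rate in the
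direction of the width, as one of the hypotheses in \cite{FM} allows.

Several ingredients have a history. Deducing convergence of flows from convergence of resolvents
and a uniform error estimate is classical for monotone problems \cite{Attouch,Braides,CL}. We refer
to {\sc Muratori and Savar\'e} \cite{MS} for the stability of evolution variational inequalities
in a fixed metric space. In our problem the energies are nonconvex, and the metrics vary and may
degenerate, so we prove the estimate directly. We compare the exact solution with a piecewise
affine interpolant as in \cite{NSV}, but we interpolate strains instead of displacements. The
identity in (2) is an explicit instance of the hypomonotonicity of normal cones, cf.\ \cite{PRT}.
Strain variables are used in \cite{FK,FM} to identify the equations, and by {\sc Neukamm and
Richter} \cite{NR} to rewrite their limiting rod models as uniquely solvable gradient flows in
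Hilbert spaces. The static results of Section~\ref{sec:static} are in substance those of
\cite{FHMP,FM}. We prove them in full, and no result of those papers is assumed.

Section~\ref{sec:model} contains the models and the statements, and Section~\ref{sec:prelim}
lists definitions and textbook tools. Steps (1) and (2) are carried out in
Section~\ref{sec:properties}, for plates and ribbons at once. Section~\ref{sec:static} treats the
static limit, and Section~\ref{sec:proofs} completes the proofs.

\subsection*{Notation}
Let $I=(-\frac l2,\frac l2)$, $S=I\times(-\frac12,\frac12)$, and
$\Gamma=\partial I\times(-\frac12,\frac12)$. Functions on $I$ are also viewed as functions on
$S$. We set $W^{k,2}_v(I)=v+W^{k,2}_0(I)$ and $e(y)=\frac12(\nabla y+\nabla y^T)$. A symmetric
$2\times2$ matrix $q$ is written as $(q_{11},q_{12},q_{22})$. Constants $c,C>0$ may vary between
occurrences. They do not depend on $\eps$ or $\tau$ unless we say so.

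\section{The model and main results}\label{sec:model}

\subsection{The two-dimensional setting}
We work on the fixed domain $S$. The displacements $(u,v)$ of the plate
$I\times(-\frac\eps2,\frac\eps2)$ are represented by $y(x)=(u_1,\eps u_2)(x_1,\eps x_2)$ and
$w(x)=v(x_1,\eps x_2)$. Then $e(u)$, $\nabla v$, and $\nabla^2v$ become
\begin{gather*}
E^\eps y=\big(e(y)_{11},\eps^{-1}e(y)_{12},\eps^{-2}e(y)_{22}\big),\qquad
\nabla_\eps w=\big(\partial_1w,\eps^{-1}\partial_2w\big),\\
\nabla^2_\eps w=\big(\partial_{11}w,\eps^{-1}\partial_{12}w,\eps^{-2}\partial_{22}w\big).
\end{gather*}
Fix $\hat u_1\in W^{1,2}(I)$ and $\hat u_2,\hat v\in W^{2,2}(I)$, and let
$\hat y=(\hat u_1-x_2\hat u_2',\hat u_2)$. For $\eps>0$, the state space is
\[
\Sp_\eps=\big\{(y,w)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)\colon\
y=\hat y,\ w=\hat v,\ \partial_1w=\hat v'\text{ on }\Gamma\big\}.
\]
The membrane strain of $z=(y,w)$ is
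$\mathcal M_\eps(z)=E^\eps y+\frac12\nabla_\eps w\otimes\nabla_\eps w$. The energy and the
dissipation distance are given by
\begin{align*}
\phi_\eps(z)&=\frac12\int_S\Big(Q^2_{W,\eps}\big(\mathcal M_\eps(z)\big)
+\frac1{12}Q^2_{W,\eps}(\nabla^2_\eps w)\Big)-L_\eps(z),\qquad
L_\eps(z)=\int_S\big(f_\eps w+g_\eps\cdot y\big),\\
\D_\eps(z,\tilde z)^2&=\int_S\Big(Q^2_{R,\eps}\big(\mathcal M_\eps(z)-\mathcal M_\eps(\tilde z)\big)
+\frac1{12}Q^2_{R,\eps}\big(\nabla^2_\eps w-\nabla^2_\eps\tilde w\big)\Big).
\end{align*}
Here $Q^2_{W,\eps}$ and $Q^2_{R,\eps}$ are positive definite quadratic forms on symmetric
matrices. The scaled forces satisfy $f_\eps\wto f$ and $g_\eps\wto g$ weakly in $L^2(S)$, where
$f\in L^2(I)$ and $g\in L^2(I;\R^2)$.

\subsection{Effective quadratic forms and compatibility conditions}\label{sec:forms}
For $X=W,R$, we suppose that $Q^2_{X,\eps}\to Q^2_X$ as $\eps\to0$, and we define
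\begin{equation}\label{eq:reduced}
Q^1_X(q_{11},q_{12})=\min_{q_{22}}Q^2_X(q_{11},q_{12},q_{22}),\qquad
C^0_Xq_{11}^2=\min_{q_{12}}Q^1_X(q_{11},q_{12}).
\end{equation}
As in \cite{FM}, the forms $Q^2_W$ and $Q^1_R$ are positive definite, and for the dimension
reduction one of the following conditions is imposed.
\begin{itemize}
\item[\textbf{(H1)}] For $X=W,R$, the minima in \eqref{eq:reduced} are attained at $q_{22}=0$ and
at $q_{12}=0$, respectively.
\item[\textbf{(H2)}] The form $Q^2_R$ does not depend on $q_{22}$, and for $X=W,R$ the second
minimum in \eqref{eq:reduced} is attained at $q_{12}=0$.
\end{itemize}
The two cases can be merged. The minimizer of $Q^2_W(q_{11},q_{12},\cdot)$ equals
$\alpha q_{11}+\beta q_{12}$ for some $\alpha,\beta\in\R$. Set
$\Lambda q=(q_{11},q_{12},q_{22}-\alpha q_{11}-\beta q_{12})$. Under either condition, both
limiting forms are diagonal in the coordinates $p=\Lambda q$:
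\begin{equation}\label{eq:diagonal}
Q^2_X(q)=Q^1_X(p_1,p_2)+c_Xp_3^2=C^0_Xp_1^2+b_Xp_2^2+c_Xp_3^2 .
\end{equation}
Indeed, the first equality holds for $X=W$ by completing the square. It holds for $X=R$ with
$\alpha=\beta=0$ under (H1), and with $c_R=0$ under (H2). The second equality expresses the
condition on $q_{12}$.

\subsection{The one-dimensional setting}
Let $BN$ be the set of Bernoulli--Navier displacements, that is, of all $y\in W^{1,2}(S;\R^2)$
with $e(y)_{12}=e(y)_{22}=0$ in $S$ and $y=\hat y$ on $\Gamma$. Integrating the two constraints in
$x_2$ gives
\begin{equation}\label{eq:BN}
y=\big(\xi_1(x_1)-x_2\xi_2'(x_1),\,\xi_2(x_1)\big).
\end{equation}
Since $\xi_1=\int y_1\,{\rm d}x_2$ and $\xi_2'=-12\int x_2y_1\,{\rm d}x_2$, this identifies $BN$
with $W^{1,2}_{\hat u_1}(I)\times W^{2,2}_{\hat u_2}(I)$, with equivalent norms. Accordingly, we
identify
\[
\Sp_0=BN\times W^{2,2}_{\hat v}(I)\times W^{1,2}_0(I)\quad\text{and}\quad
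\mathcal K=W^{1,2}_{\hat u_1}(I)\times W^{2,2}_{\hat u_2}(I)\times W^{2,2}_{\hat v}(I)\times
W^{1,2}_0(I).
\]
For $z=(y,w,\theta)\in\Sp_0$, let $\mathcal M_0(z)=\partial_1y_1+\frac12|w'|^2$ and
\begin{align*}
\phi_0(z)&=\frac12\int_S\Big(C^0_W\mathcal M_0(z)^2+\frac1{12}Q^1_W(w'',\theta')\Big)-L_0(z),
\qquad L_0(z)=\int_S\big(fw+g\cdot y\big),\\
\D_0(z,\tilde z)^2&=\int_S\Big(C^0_R\big(\mathcal M_0(z)-\mathcal M_0(\tilde z)\big)^2
+\frac1{12}Q^1_R\big(w''-\tilde w'',\theta'-\tilde\theta'\big)\Big).
\end{align*}
A \emph{weak solution} of \eqref{eq:system} is a bounded, locally absolutely continuous curve
$(\xi_1,\xi_2,w,\theta)\colon[0,\infty)\to\mathcal K$, with time derivative square integrable on
$(0,\infty)$, such that for a.e.\ $t$ the quantities \eqref{eq:stresses} satisfy
\begin{equation}\label{eq:weak}
\int_I\Big(\Sigma\,(\varphi_1'+w'\varphi_3')+\frac{\mu_0}{12}\varphi_2''
+\frac{\mu_1}{24}\varphi_3''+\frac{\mu_2}{24}\varphi_4'\Big)
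=\int_I\big(g_1\varphi_1+g_2\varphi_2+f\varphi_3\big)
\end{equation}
for all $\varphi_1,\varphi_4\in W^{1,2}_0(I)$ and $\varphi_2,\varphi_3\in W^{2,2}_0(I)$.

\subsection{Main results}
Curves of maximal slope and discrete solutions are defined in Subsection~\ref{sec:defs}. The first
theorem needs neither (H1) nor (H2).

\begin{theorem}[The ribbon model]\label{thm:1d}
Let $z^0\in\Sp_0$.
\begin{itemize}
\item[(i)] {\rm(Existence, uniqueness, and approximation)} There is exactly one curve of maximal
slope $z$ for $\phi_0$ with respect to $|\partial\phi_0|_{\D_0}$ with $z(0)=z^0$. For every $T>0$
there is $C>0$ such that every discrete solution $\bar U_\tau$ with time step $\tau>0$ and
initial value $z^0$ satisfies
\[
\sup_{0\le t\le T}\D_0\big(\bar U_\tau(t),z(t)\big)\le C\sqrt\tau .
\]
\item[(ii)] {\rm(Identification)} Under the identification \eqref{eq:BN}, the curve $z$ belongs to
$C^1([0,\infty);\mathcal K)$ and is a weak solution of \eqref{eq:system}.
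\end{itemize}
\end{theorem}

Let $z_\eps=(y_\eps,w_\eps)\in\Sp_\eps$ and $z=(y,w,\theta)\in\Sp_0$. We write $z_\eps\wto z$ as
$\eps\to0$ if $E^\eps y_\eps$ and $\nabla^2_\eps w_\eps$ are bounded in $L^2$ and
\begin{equation}\label{eq:topology}
y_\eps\wto y\ \text{ in }W^{1,2}(S;\R^2),\qquad w_\eps\wto w\ \text{ in }W^{2,2}(S),\qquad
\nabla_\eps w_\eps\wto(w',\theta)\ \text{ in }W^{1,2}(S;\R^2).
\end{equation}
We write $z_\eps\to z$ if the convergences in \eqref{eq:topology} are strong and, in addition,
$E^\eps y_\eps$ and $\nabla^2_\eps w_\eps$ converge strongly in $L^2$. The first notion is implied
by the $\pi\sigma$-convergence of \cite{FM}. The second one is their $\pi\rho$-convergence.

\begin{theorem}[From plates to ribbons]\label{thm:main}
Assume {\rm(H1)} or {\rm(H2)}. Let $\eps_k\to0$, and let $z^0_k\in\Sp_{\eps_k}$ satisfy
$z_k^0\wto z^0\in\Sp_0$ and $\phi_{\eps_k}(z^0_k)\to\phi_0(z^0)$. Let $z$ be the curve from
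Theorem~\ref{thm:1d}.
\begin{itemize}
\item[(i)] {\rm(Continuous time)} If $z_k$ are curves of maximal slope for $\phi_{\eps_k}$ with
respect to $|\partial\phi_{\eps_k}|_{\D_{\eps_k}}$ and $z_k(0)=z^0_k$, then $z_k(t)\to z(t)$ for
every $t\ge0$.
\item[(ii)] {\rm(Fixed time step)} Let $\tau>0$, and let $\bar Y_{\eps_k,\tau}$ be discrete
solutions starting from $z_k^0$. Then there are a subsequence and a discrete solution
$\bar U_\tau$ of the ribbon model, starting from $z^0$, such that
$\bar Y_{\eps_k,\tau}(t)\to\bar U_\tau(t)$ for every $t\ge0$.
\item[(iii)] {\rm(Joint limit)} If $\tau_k\to0$ and $\bar Y_{\eps_k,\tau_k}$ are discrete solutions
starting from $z^0_k$, then $\bar Y_{\eps_k,\tau_k}(t)\to z(t)$ for every $t\ge0$.
\end{itemize}
In all three cases the energies converge for every $t\ge0$.
\end{theorem}

\begin{rem}[Comparison with \cite{FM}]
These statements contain \cite[Theorems~2.2 and~2.3]{FM}. Uniqueness, the rate $\sqrt\tau$, and the
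convergence of the whole sequence in (i) and (iii) are additional. Our definition of weak solutions
spells out the regularity denoted there by $W^{1,2}([0,\infty);\mathcal K)$; the curve itself
cannot be square integrable on $(0,\infty)$ if the boundary values are nonzero. The boundary
conditions in $\Sp_\eps$ are those stated in scaled form after \cite[Proposition~2.1]{FM}.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves of maximal slope and discrete solutions}\label{sec:defs}
We follow \cite{AGS}. Let $(\Sp,\D)$ be a complete metric space and $\phi\colon\Sp\to\R$. The
\emph{local slope} of $\phi$ and the \emph{metric derivative} of an absolutely continuous curve are
\[
|\partial\phi|_\D(z)=\limsup_{\tilde z\to z}\frac{(\phi(z)-\phi(\tilde z))^+}{\D(z,\tilde z)},
\qquad |z'|_\D(t)=\lim_{s\to t}\frac{\D(z(s),z(t))}{|s-t|}.
\]
The slope is a \emph{strong upper gradient} if, along each absolutely continuous curve, it is
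Borel and $|\phi(z(t))-\phi(z(s))|\le\int_s^t|\partial\phi|_\D(z)\,|z'|_\D$ for $s\le t$. In this
case, a locally absolutely continuous $z\colon[0,\infty)\to\Sp$ is a \emph{curve of maximal slope}
if
\[
\frac{\rm d}{{\rm d}t}\phi(z)+\frac12|z'|_\D^2+\frac12|\partial\phi|_\D^2(z)\le0
\qquad\text{a.e.\ in }(0,\infty).
\]
Given $\tau>0$ and $Y^0\in\Sp$, let $Y^n$, $n\ge1$, be any minimizer of
\[
\Phi(Y^{n-1};\cdot)=\phi+\frac1{2\tau}\D(Y^{n-1},\cdot)^2 .
\]
The function with $\bar Y(0)=Y^0$ and $\bar Y=Y^n$ on $((n-1)\tau,n\tau]$ is a \emph{discrete
solution}. We write $\Phi_\eps$ for the functional associated with $\phi_\eps$ and $\D_\eps$.

\subsection{Standard tools}
Apart from elementary functional analysis and Gronwall's lemma, we use only the following facts.
\begin{itemize}
\item[(a)] (Poincar\'e, Korn; see \cite{Ciarlet}.) If $v\in W^{1,2}(S)$ and
$\eta\in W^{1,2}(S;\R^2)$ vanish on $\Gamma$, then $\|v\|_{W^{1,2}}\le C\|\nabla v\|_{L^2}$ and
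$\|\eta\|_{W^{1,2}}\le C\|e(\eta)\|_{L^2}$.
\item[(b)] (Rellich, Ladyzhenskaya; see \cite{AF}.) The embedding $W^{1,2}(S)\subset L^4(S)$ is
compact, and $\|v\|_{L^4}^2\le C\|v\|_{L^2}\|v\|_{W^{1,2}}$.
\item[(c)] An absolutely continuous curve in a Hilbert space is differentiable a.e.\ and is the
integral of its derivative \cite[Remark~1.1.3]{AGS}.
\item[(d)] (Picard--Lindel\"of.) For a vector field on a Hilbert space which is Lipschitz on
bounded sets, each initial value problem has a unique maximal $C^1$ solution. If it stays bounded,
it exists for all $t\ge0$.
\end{itemize}

\section{Properties of energies, dissipation distances, and solutions}\label{sec:properties}

In this section $\eps\in[0,\eps_0]$, where $\eps_0\in(0,1]$ is small and depends only on the data.
Statements about $\eps>0$ assume (H1) or (H2). Statements about $\eps=0$ do not.

\subsection{Strains and a priori estimates}
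Let $\|\cdot\|_\can$ be the product Sobolev norm on $\Sp_\eps$. Then $\Sp_\eps$ is a translate of
the Hilbert space $V_\eps$ obtained by taking zero boundary data. Let $\Hs=L^2(S;\R^6)$, with norm
$\|\cdot\|$, and let $PA=(A_1,0,0,A_4,A_5,0)$ for $A\in\Hs$. We define
\begin{align*}
r_\eps(z)&=\nabla_\eps w,& G_\eps(z)&=\big(\Lambda\mathcal M_\eps(z),\Lambda\nabla_\eps^2w\big),&
\Hs_\eps&=\Hs\qquad(\eps>0),\\
r_0(z)&=(w',\theta),& G_0(z)&=\big(\mathcal M_0(z),0,0,w'',\theta',0\big),& \Hs_0&=P\Hs .
\end{align*}
The \emph{strain} $G_\eps$ takes values in $\Hs_\eps$. It is the sum of a bounded linear map and a
bounded quadratic map $B_\eps$. Hence, for $z\in\Sp_\eps$ and $h\in V_\eps$,
\begin{equation}\label{eq:taylor}
G_\eps(z\pm h)=G_\eps(z)\pm G_\eps'(z)h+B_\eps(h),\qquad
\|B_\eps(h)\|\le C\|r_\eps(h)\|_{L^4}^2 .
\end{equation}
For all $\eps\ge0$, the functions $A=G_\eps(z)$ and $r=(r_1,r_2)=r_\eps(z)$ satisfy
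\begin{gather}
\nabla w=(r_1,\eps r_2),\qquad \partial_1r=(A_4,A_5),\qquad
\partial_2r=\eps\,(A_5,\,A_6+\alpha A_4+\beta A_5),\label{eq:bending}\\
A_1=\partial_1y_1+\tfrac12r_1^2,\qquad |e(y)|\le C\big(|A|+r_1^2+\eps|r|^2\big).\label{eq:membrane}
\end{gather}
Moreover, $r=(\hat v',0)$ on $\Gamma$. For $\eps>0$ this uses that $w$ is constant on each
component of $\Gamma$.

For $X=W,R$ we introduce seminorms on $\Hs$, with bilinear forms $(\cdot,\cdot)_{X,\eps}$, by
\begin{align*}
|A|_{X,\eps}^2&=\int_S\Big(Q^2_{X,\eps}\big(\Lambda^{-1}(A_1,A_2,A_3)\big)
+\frac1{12}Q^2_{X,\eps}\big(\Lambda^{-1}(A_4,A_5,A_6)\big)\Big)\qquad(\eps>0),\\
|A|_{X,0}^2&=\int_S\Big(C_X^0A_1^2+\frac1{12}Q^1_X(A_4,A_5)\Big).
\end{align*}
Plates and ribbons are then described by the same formulas:
\[
\phi_\eps(z)=\tfrac12|G_\eps(z)|_{W,\eps}^2-L_\eps(z),\qquad
\D_\eps(z,\tilde z)=|G_\eps(z)-G_\eps(\tilde z)|_{R,\eps}.
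\]
We have $|A|_{X,\eps}\le C\|A\|$ on $\Hs$. On $\Hs_\eps$ we also have $|A|_{W,\eps}\ge c\|A\|$ and
$|A|_{R,\eps}\ge c_\eps\|A\|$, where $c_\eps>0$ may tend to zero with $\eps$. The compatibility
conditions enter only through the estimate
\begin{equation}\label{eq:split}
\Big||A|_{X,\eps}^2-|PA|_{X,0}^2-|A-PA|_{X,\eps}^2\Big|\le\delta_\eps\|A\|^2
\qquad\text{for }A\in\Hs,\ X=W,R,
\end{equation}
where $\delta_\eps\to0$ as $\eps\to0$. It holds because the integrand of $|\cdot|^2_{X,\eps}$
converges to a diagonal form by \eqref{eq:diagonal}, and the entries $1,4,5$ of this form give
$|\cdot|^2_{X,0}$. For $\eps=0$, \eqref{eq:split} is trivial with $\delta_0=0$. We may assume that
$\delta_\eps\ge\eps^2$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
For $\eps\in[0,\eps_0]$ and $z,\tilde z\in\Sp_\eps$ the following holds.
\begin{itemize}
\item[(i)] $\|z\|_\can+\|r_\eps(z)\|_{W^{1,2}}\le C(1+\|G_\eps(z)\|)^2$ and
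$\phi_\eps(z)\ge c\|G_\eps(z)\|^2-C$.
\item[(ii)] With $F=G_\eps(z)-G_\eps(\tilde z)$, we have
$\|PF\|^2+\|B_\eps(z-\tilde z)\|\le C|F|_{R,\eps}^2+C\delta_\eps\|F\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $A=G_\eps(z)$, $r=r_\eps(z)$, and $N=1+\|A\|$. By \eqref{eq:bending} and Poincar\'e's
inequality, $\|r\|_{W^{1,2}}+\|w\|_{W^{2,2}}\le CN$. The integral $\int_S\partial_1y_1$ is fixed by
the boundary data, so integrating the identity in \eqref{eq:membrane} gives
$\|r_1\|_{L^2}^2\le CN$. Thus $\|r_1\|_{L^4}^2\le CN^{3/2}$ by Ladyzhenskaya's inequality. Now
\eqref{eq:membrane} and Korn's inequality for $y-\hat y$ yield
\[
\|y\|_{W^{1,2}}\le C\big(N^{3/2}+\eps N^2\big).
\]
This proves the first estimate. As the forces are bounded in $L^2$, it also shows
$\phi_\eps(z)\ge c\|A\|^2-C(N^{3/2}+\eps N^2)$. The second estimate follows if $\eps_0$ is small.

(ii) By \eqref{eq:split} we have
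$c\|PF\|^2\le|PF|_{R,0}^2\le|F|_{R,\eps}^2+\delta_\eps\|F\|^2$. The function
$r_\eps(z-\tilde z)$ vanishes on $\Gamma$, and the relations \eqref{eq:bending} are linear.
Therefore,
\[
\|B_\eps(z-\tilde z)\|\le C\|\nabla r_\eps(z-\tilde z)\|_{L^2}^2\le C\|PF\|^2+C\eps^2\|F\|^2 .
\qedhere
\]
\end{proof}

\subsection{The gradient flow as an ordinary differential equation}
In the rest of this section we drop the index $\eps$ where no confusion can arise.

\begin{lemma}[Well-posedness]\label{lem:ode}
Let $\eps\in[0,\eps_0]$. Then $(\Sp,\D)$ is a complete metric space and $|\partial\phi|_\D$ is a
strong upper gradient. Each $z^0\in\Sp$ is the initial value of exactly one curve of maximal slope
$z$. This curve is bounded and of class $C^1$, and $\partial_tz\in L^2(0,\infty;V)$. For all
$t\ge0$, its strain $A=G(z)$ satisfies
\begin{gather}
(A,G'(z)h)_W+(\partial_tA,G'(z)h)_R=L(h)\qquad\text{for all }h\in V,\label{eq:flow}\\
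\phi(z(t))+\int_0^t|\partial_tA|_R^2=\phi(z^0).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$.

\emph{Step 1: The metric.} For $h,\tilde h\in V$, set
$\langle h,\tilde h\rangle_z=(G'(z)h,G'(z)\tilde h)_R$ and $|h|_z^2=\langle h,h\rangle_z$. Let
$\eta$ be the in-plane component of $h$. The last three and the first three components of $G'(z)h$
give, respectively,
\[
\|\nabla r(h)\|_{L^2}\le C|h|_z,\qquad
\|e(\eta)\|_{L^2}\le C|h|_z+C\|r(z)\|_{L^4}\|r(h)\|_{L^4}.
\]
By the inequalities of Poincar\'e and Korn, $|\cdot|_z$ is thus equivalent to $\|\cdot\|_\can$ on
$V$, uniformly for $z$ in bounded sets. Subtracting the two expansions \eqref{eq:taylor} at the
midpoint of $z$ and $\tilde z$, we find
\[
\D(z,\tilde z)=|z-\tilde z|_{(z+\tilde z)/2}.
\]
Hence $\D$ is equivalent to the norm distance on bounded sets, and $\D$-bounded sets are bounded by
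Lemma~\ref{lem:apriori}(i). It follows that $\D$ is a complete metric, with the same topology and
the same locally absolutely continuous curves as the norm. Moreover, $\D(z,z+h)=(1+o(1))|h|_z$ as
$h\to0$.

\emph{Step 2: The equation.} Define $\grad\phi(z)\in V$ by
\[
\langle\grad\phi(z),h\rangle_z=\phi'(z)h=(G(z),G'(z)h)_W-L(h)\qquad\text{for all }h\in V.
\]
Both $\langle\cdot,\cdot\rangle_z$ and $\phi'(z)$ are continuous polynomials in $z$, and the former
is uniformly coercive on bounded sets. So $\grad\phi$ is Lipschitz on bounded sets. By Step~1,
$|\partial\phi|_\D(z)=|\grad\phi(z)|_z$. Along a locally absolutely continuous curve, $\phi(z)$ is
locally absolutely continuous, and a.e.\ we have $|z'|_\D=|\partial_tz|_z$ and
$\frac{\rm d}{{\rm d}t}\phi(z)=\langle\grad\phi(z),\partial_tz\rangle_z$. By the Cauchy--Schwarz
inequality the slope is a strong upper gradient. Furthermore,
\[
\frac{\rm d}{{\rm d}t}\phi(z)+\frac12|z'|_\D^2+\frac12|\partial\phi|_\D^2(z)
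=\frac12\big|\partial_tz+\grad\phi(z)\big|_z^2 .
\]
The curves of maximal slope are therefore exactly the solutions of $\partial_tz=-\grad\phi(z)$.
Since $\partial_tA=G'(z)\partial_tz$, this equation is \eqref{eq:flow}. It has a unique maximal
solution with $z(0)=z^0$, and testing with $h=\partial_tz$ gives \eqref{eq:energy}. By
Lemma~\ref{lem:apriori}(i) the solution is bounded, hence global. Finally,
$\partial_tz\in L^2(0,\infty;V)$ follows from \eqref{eq:energy} and Step~1, as $\phi$ is bounded
from below.
\end{proof}

\subsection{The error of the time discretization}
Discrete solutions exist by the direct method, since $\phi$ is coercive by
Lemma~\ref{lem:apriori}(i) and $G$ is weakly sequentially continuous by Rellich's theorem. Let
$\bar Y$ be a discrete solution and $\bar A=G(\bar Y)$. Let $\hat A$ be the piecewise affine
function with $\hat A(n\tau)=G(Y^n)$. On each interval $((n-1)\tau,n\tau)$, the Euler--Lagrange
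equation for $Y^n$ reads
\begin{equation}\label{eq:dflow}
(\bar A,G'(\bar Y)h)_W+(\partial_t\hat A,G'(\bar Y)h)_R=L(h)\qquad\text{for all }h\in V.
\end{equation}
Using $Y^{n-1}$ as a competitor, we see that $\phi(\bar Y)$ is nonincreasing and that
\begin{equation}\label{eq:denergy}
\phi(Y^n)+\frac12\int_0^{n\tau}|\partial_t\hat A|_R^2\le\phi(Y^0).
\end{equation}
We measure time-dependent strains by
\[
\|F\|_T=\sup_{0\le t\le T}\|PF(t)\|+\|F\|_{L^2(0,T;\Hs)} .
\]

\begin{proposition}[Uniform error estimate]\label{prop:error}
For all $M,T>0$ there is $C>0$ with the following property. Let $\eps\in[0,\eps_0]$, $\tau>0$, and
$z^0\in\Sp_\eps$ with $\phi_\eps(z^0)\le M$. Let $z$ be the curve of maximal slope and $\bar Y$ a
discrete solution with time step $\tau$, both starting from $z^0$. Then
\[
\|G_\eps(\bar Y)-G_\eps(z)\|_T\le C\sqrt{\tau+\delta_\eps}.
\]
\end{proposition}

\begin{proof}
Let $A=G(z)$, $F=\bar A-A$, and $\hat F=\hat A-A$. Set
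$m=1+|\partial_tA|_R^2+|\partial_t\hat A|_R^2$. By \eqref{eq:energy}, \eqref{eq:denergy}, and
Lemma~\ref{lem:apriori}(i),
\[
\sup_{t\ge0}\big(\|A(t)\|+\|\bar A(t)\|\big)\le C,\qquad \int_0^Tm\le C,\qquad
\tau|\partial_t\hat A|_R^2\le C,
\]
where the last bound uses that $\partial_t\hat A$ is constant on intervals of length $\tau$. The
difference $F-\hat F$ vanishes at the times $n\tau$ and equals $(n\tau-t)\partial_t\hat A$ on
$((n-1)\tau,n\tau)$. Therefore,
\begin{equation}\label{eq:interp}
|F-\hat F|_R^2\le C\tau,\qquad |(\partial_t\hat F,F-\hat F)_R|\le2\tau m .
\end{equation}
Let $h=\bar Y(t)-z(t)\in V$. Lemma~\ref{lem:apriori}(ii) and \eqref{eq:interp} give, for all $t$,
\begin{equation}\label{eq:remainder}
\|PF\|^2+\|B(h)\|\le C\big(|\hat F|_R^2+\tau+\delta_\eps\big).
\end{equation}
By \eqref{eq:taylor} we have
\[
G'(\bar Y)h=F+B(h),\qquad G'(z)h=F-B(h).
\]
We test \eqref{eq:dflow} and \eqref{eq:flow} with $h$ and subtract. The forces cancel, and for
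a.e.\ $t$ we obtain
\[
(\partial_t\hat F,F)_R+|F|_W^2
=-\big(\bar A+A,B(h)\big)_W-\big(\partial_t\hat A+\partial_tA,B(h)\big)_R .
\]
The right-hand side is at most $Cm\|B(h)\|$. With \eqref{eq:interp} and \eqref{eq:remainder}, this
yields
\[
\frac12\frac{\rm d}{{\rm d}t}|\hat F|_R^2+c\|F\|^2\le Cm\big(|\hat F|_R^2+\tau+\delta_\eps\big).
\]
Since $\hat F(0)=0$ and $\int_0^Tm\le C$, Gronwall's lemma shows
$\sup_{[0,T]}|\hat F|_R^2+\int_0^T\|F\|^2\le C(\tau+\delta_\eps)$. The bound on $PF$ now follows
from \eqref{eq:remainder}.
\end{proof}

\section{Relation between the static problems in 2D and 1D}\label{sec:static}

We assume (H1) or (H2), and $\eps$ runs through a null sequence in $(0,\eps_0]$. We call
$(z_\eps)_\eps$ a \emph{recovery sequence} for $z\in\Sp_0$ if $z_\eps\wto z$ and
$\phi_\eps(z_\eps)\to\phi_0(z)$.

\begin{lemma}[Compactness and expansion of the energy]\label{lem:static}
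Let $z_\eps\in\Sp_\eps$.
\begin{itemize}
\item[(i)] If $\sup_\eps\phi_\eps(z_\eps)<\infty$, then $z_\eps\wto z$ along a subsequence, for some
$z\in\Sp_0$.
\item[(ii)] If $z_\eps\wto z$, then $G_\eps(z_\eps)$ is bounded, $PG_\eps(z_\eps)\wto G_0(z)$ weakly
in $\Hs$, and
\begin{equation}\label{eq:expansion}
\phi_\eps(z_\eps)=\phi_0(z)+\tfrac12|G_\eps(z_\eps)-G_0(z)|_{W,\eps}^2+o(1).
\end{equation}
\item[(iii)] If $(z_\eps)_\eps$ is a recovery sequence for $z$, then $G_\eps(z_\eps)\to G_0(z)$ in
$\Hs$ and $z_\eps\to z$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_\eps=G_\eps(z_\eps)$.

(i) By Lemma~\ref{lem:apriori}(i), the three sequences in \eqref{eq:topology} and $A_\eps$ are
bounded. Hence $E^\eps y_\eps$ and $\nabla^2_\eps w_\eps$ are bounded in $L^2$. Along a
subsequence, $(y_\eps,w_\eps,\nabla_\eps w_\eps)$ has a weak limit $(y,w,r)$. The bound on
$E^\eps y_\eps$ forces $e(y)_{12}=e(y)_{22}=0$. By \eqref{eq:bending}, $w$ and $r$ do not depend on
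$x_2$, and $r=(w',\theta)$ for some $\theta\in W^{1,2}(I)$. Traces pass to weak limits, so
$y=\hat y$, $w=\hat v$, and $r=(\hat v',0)$ on $\Gamma$. Thus $(y,w,\theta)\in\Sp_0$.

(ii) By Rellich's theorem, $\nabla_\eps w_\eps\to(w',\theta)$ in $L^4$ and
$(y_\eps,w_\eps)\to(y,w)$ in $L^2$. Hence $A_\eps$ is bounded and $L_\eps(z_\eps)\to L_0(z)$. By
\eqref{eq:bending} and \eqref{eq:membrane}, $PA_\eps\wto A:=G_0(z)$. We apply \eqref{eq:split} to
$A_\eps$ and to $A_\eps-A$. As $PA=A$, subtraction gives
\[
|A_\eps|_{W,\eps}^2-|A_\eps-A|_{W,\eps}^2=|PA_\eps|_{W,0}^2-|PA_\eps-A|_{W,0}^2+o(1)
=|A|_{W,0}^2+o(1).
\]
This proves \eqref{eq:expansion}.

(iii) By \eqref{eq:expansion}, $A_\eps\to G_0(z)$ in $\Hs$. Since $\nabla_\eps w_\eps$ converges in
$L^4$, both $E^\eps y_\eps$ and $\nabla^2_\eps w_\eps$ converge in $L^2$. In particular
$e(y_\eps)\to e(y)$ in $L^2$, so $y_\eps\to y$ in $W^{1,2}$ by Korn's inequality. By
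\eqref{eq:bending}, the other two convergences in \eqref{eq:topology} are strong as well.
\end{proof}

\begin{lemma}[Recovery sequences]\label{lem:recovery}
Every $z=(y,w,\theta)\in\Sp_0$ has a recovery sequence.
\end{lemma}

\begin{proof}
Write $Ja(x)=\int_0^{x_2}a(x_1,s)\,{\rm d}s$. For $\vartheta\in C_c^\infty(I)$ and
$a_1,a_2,a_3\in C_c^\infty(S)$, set
\[
y_\eps=y+\big(2\eps Ja_1,\,\eps^2Ja_2\big),\qquad w_\eps=w+\eps x_2\vartheta+\eps^2J(Ja_3).
\]
The corrections vanish near $\Gamma$, so $z_\eps=(y_\eps,w_\eps)\in\Sp_\eps$. We have
$(y_\eps,w_\eps,\nabla_\eps w_\eps)\to(y,w,(w',\vartheta))$ strongly in the spaces of
\eqref{eq:topology}, and
\[
E^\eps y_\eps\to(\partial_1y_1,a_1,a_2),\qquad \nabla^2_\eps w_\eps\to(w'',\vartheta',a_3)
\qquad\text{in }L^2 .
\]
By density and a diagonal argument, a sequence $z_\eps\in\Sp_\eps$ with these strong limits also
exists for $\vartheta=\theta\in W^{1,2}_0(I)$ and arbitrary $a_1,a_2,a_3\in L^2(S)$. We choose
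\[
a_1=-\tfrac12w'\theta,\qquad a_2=\alpha\mathcal M_0(z)-\tfrac12\theta^2,\qquad
a_3=\alpha w''+\beta\theta' .
\]
Then $\Lambda\mathcal M_\eps(z_\eps)\to(\mathcal M_0(z),0,0)$ and
$\Lambda\nabla^2_\eps w_\eps\to(w'',\theta',0)$, that is, $G_\eps(z_\eps)\to G_0(z)$ in $\Hs$. The
energies converge by \eqref{eq:expansion}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Solutions in 1D}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Part (i) follows from Lemma~\ref{lem:ode} and Proposition~\ref{prop:error} with $\eps=0$, because
$\delta_0=0$ and $|F|_{R,0}\le C\|PF\|$. The regularity in (ii) is part of Lemma~\ref{lem:ode}. To
obtain the equations, take $h=((\varphi_1-x_2\varphi_2',\varphi_2),\varphi_3,\varphi_4)$ in
\eqref{eq:flow}. Then
\[
G_0'(z)h=\big(\varphi_1'+w'\varphi_3'-x_2\varphi_2'',0,0,\varphi_3'',\varphi_4',0\big),\qquad
C_W^0A_1+C_R^0\partial_tA_1=\Sigma-x_2\mu_0 .
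\]
The bilinear form of $Q_X^1$ is $(p,\tilde p)\mapsto\frac12\nabla Q^1_X(p)\cdot\tilde p$. As $x_2$
and $x_2^2$ have means $0$ and $\frac1{12}$, integration in $x_2$ turns \eqref{eq:flow} into
\eqref{eq:weak}.
\end{proof}

\subsection{Passage from 2D to 1D}
We write $\eps$ in place of $\eps_k$ and of the index $k$. After discarding finitely many terms, we
have $\eps\le\eps_0$. Let $M>0$ be a bound for all initial energies, including $\phi_0(z^0)$. It
also bounds the energies of all continuous and discrete solutions.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Let $Y_\eps^n=\bar Y_{\eps,\tau}(n\tau)$. By Lemma~\ref{lem:static}(i) and a diagonal argument,
there is a subsequence such that $Y^n_\eps\wto U^n$ for every $n$, with $U^0=z^0$. We prove by
induction that $(Y_\eps^n)_\eps$ is a recovery sequence for $U^n$ and that, for $n\ge1$, $U^n$
minimizes $\Phi_0(U^{n-1};\cdot)$. The case $n=0$ is the hypothesis.

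Assume the claim for $n-1$. Let $\tilde z\in\Sp_0$, and let $(\tilde z_\eps)_\eps$ be a recovery
sequence for $\tilde z$ from Lemma~\ref{lem:recovery}. By Lemma~\ref{lem:static}(iii), the strains
of $Y_\eps^{n-1}$ and $\tilde z_\eps$ converge strongly, with limits in $P\Hs$. Hence
\eqref{eq:split} gives $\D_\eps(Y_\eps^{n-1},\tilde z_\eps)\to\D_0(U^{n-1},\tilde z)$. On the other
hand, \eqref{eq:split}, Lemma~\ref{lem:static}(ii), and the weak lower semicontinuity of
$|\cdot|_{R,0}$ give $\liminf_{\eps\to0}\D_\eps(Y_\eps^{n-1},Y_\eps^n)\ge\D_0(U^{n-1},U^n)$. Using
\eqref{eq:expansion} and the minimality of $Y^n_\eps$, we get
\begin{align*}
\Phi_0(U^{n-1};U^n)+\frac12\limsup_{\eps\to0}|G_\eps(Y_\eps^n)-G_0(U^n)|_{W,\eps}^2
&\le\limsup_{\eps\to0}\Phi_\eps(Y_\eps^{n-1};Y_\eps^n)\\
&\le\lim_{\eps\to0}\Phi_\eps(Y_\eps^{n-1};\tilde z_\eps)=\Phi_0(U^{n-1};\tilde z).
\end{align*}
So $U^n$ is a minimizer. The choice $\tilde z=U^n$ and \eqref{eq:expansion} show that
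$(Y_\eps^n)_\eps$ is a recovery sequence. This completes the induction. The points $U^n$ define a
discrete solution $\bar U_\tau$, and the convergence is strong by Lemma~\ref{lem:static}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)} and {\rm(iii)}]
Let $z_\eps$ be the unique curve of maximal slope starting from $z_\eps^0$, see
Lemma~\ref{lem:ode}. Put $Z_\eps=z_\eps$ in case (i) and $Z_\eps=\bar Y_{\eps,\tau_\eps}$ in case
(iii). Fix $T>0$.

\emph{Step 1: Convergence of the strains.} Let
$\lambda=\limsup_{\eps\to0}\|G_\eps(z_\eps)-G_0(z)\|_T$, and consider a subsequence along which this
is a limit. Fix $\tau>0$ and choose discrete solutions $\bar Y_{\eps,\tau}$ starting from
$z^0_\eps$. Part (ii) provides a further subsequence and a discrete solution $\bar U_\tau$. We
apply Proposition~\ref{prop:error} to the plate and to the ribbon, and obtain
\[
\|G_\eps(z_\eps)-G_0(z)\|_T\le C\sqrt{\tau+\delta_\eps}
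+\|G_\eps(\bar Y_{\eps,\tau})-G_0(\bar U_\tau)\|_T+C\sqrt\tau .
\]
The middle term involves finitely many time steps, so it tends to zero by part (ii) and
Lemma~\ref{lem:static}(iii). Thus $\lambda\le2C\sqrt\tau$ for every $\tau>0$, that is, $\lambda=0$.
In case (iii) we apply Proposition~\ref{prop:error} once more, with time step $\tau_\eps$. In both
cases, the whole sequence satisfies
\begin{equation}\label{eq:strains}
\|G_\eps(Z_\eps)-G_0(z)\|_T\to0 .
\end{equation}

\emph{Step 2: Strong convergence at every time.} Let $t\in[0,T]$. By
Lemma~\ref{lem:static}(i),(ii) and \eqref{eq:strains}, every subsequence of $Z_\eps(t)$ has a
further subsequence with a weak limit $\tilde z\in\Sp_0$, and $G_0(\tilde z)=G_0(z(t))$. Since
$\D_0$ is a metric, $\tilde z=z(t)$. Hence $Z_\eps(t)\wto z(t)$.

We may thus use \eqref{eq:expansion} at each time. It gives
$\liminf_{\eps\to0}\phi_\eps(Z_\eps(t))\ge\phi_0(z(t))$. Its remainder $o(1)$ is bounded uniformly
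in $t$ and $\eps$, because all other terms are. By dominated convergence and \eqref{eq:strains}, it
follows that $\phi_\eps(Z_\eps)\to\phi_0(z)$ in $L^1(0,T)$. As $\phi_\eps(Z_\eps)$ is
nonincreasing, we get for $0<s<t$
\[
\limsup_{\eps\to0}\phi_\eps(Z_\eps(t))\le\lim_{\eps\to0}\frac1s\int_{t-s}^t\phi_\eps(Z_\eps)
=\frac1s\int_{t-s}^t\phi_0(z).
\]
The right-hand side tends to $\phi_0(z(t))$ as $s\to0$, since $\phi_0(z)$ is continuous. So
$(Z_\eps(t))_\eps$ is a recovery sequence for $z(t)$ if $t>0$. For $t=0$ this holds by assumption.
Lemma~\ref{lem:static}(iii) now gives $Z_\eps(t)\to z(t)$. As $T$ was arbitrary, the proof is
complete.
\end{proof}

\end{document}
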